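\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage[english]{babel}

\newenvironment{proof}[1][Proof]{\par\medskip\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Uniqueness for the Dyadic Model by Flux Doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a simpler proof of the theorem of Barbato, Flandoli and Morandin
that Leray-Hopf solutions of class $\mathcal K$ of the inviscid dyadic
model are unique. A flux between two solutions at least doubles from each
mode to the next, and finite energy forces it to vanish. One application
of the Cauchy-Schwarz inequality turns doubling into squaring. This
extends the theorem to all coefficients with $\log(1+k_n)=o(2^n)$, and
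gives a short proof of the later theorem of Barbato and Morandin on
positive solutions.
\end{abstract}

\section{Introduction}

The inviscid dyadic model, which goes back to Desnianskii and Novikov
\cite{DN} and to Katz and Pavlovi\'c \cite{KP}, imitates the transfer of
energy between scales in the Euler equations. It reads
\begin{equation}\label{eq:model}
X_n'=k_{n-1}X_{n-1}^2-k_nX_nX_{n+1},\qquad X_n(0)=x_n,\qquad n\geq1,
\end{equation}
where $k_n\geq0$ are given numbers, $k_0=0$ and $X_0\equiv0$. We write
$H=l^2$ and denote its norm by $\|\cdot\|$.

\begin{definition}
Let $0<T\leq\infty$. A \emph{solution} on $[0,T)$ is a sequence $X$ of
functions $X_n\in C^1([0,T))$ satisfying \eqref{eq:model}, with
$X(t)\in H$ at every time. It is \emph{global} if $T=\infty$, and
\emph{Leray-Hopf} if $\|X(t)\|$ is non-increasing in $t$.
\end{definition}

For geometrically growing $k_n$, regular solutions lose their regularity
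in finite time \cite{KP,KZ}, and an initial condition in $H$ may have
several solutions \cite{BFM2}. Barbato, Flandoli and Morandin \cite{BFM}
obtained uniqueness under the following one-sided condition.

\begin{definition}
A solution $X$ is \emph{of class} $\mathcal K$ if
\[
a_X:=\sup_{n\geq1}\,(-k_nX_{n+1})
\]
is integrable on $[0,t]$ for every $t<T$.
\end{definition}

The purpose of this note is to simplify the proof of their main theorem.

\begin{theorem}[\cite{BFM}]\label{th:main}
Suppose that $k_n\leq C2^n$ for all $n$. Two Leray-Hopf solutions of
class $\mathcal K$ with the same initial condition $x\in H$ coincide. If
$x$ has only finitely many negative components, every solution starting
from $x$ is of class $\mathcal K$.
\end{theorem}

The proof in \cite{BFM} takes the difference $z$ of two solutions and
derives an evolution equation for the weighted sums
$\psi_n=\sum_{j\leq n}2^{-j}z_j^2$. It then estimates the boundary term
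of that equation, applies Gronwall's lemma with a source, and lets
$n\to\infty$. The later proofs in \cite{BMR,BM,ABCFP,Fil} all start from
the same sums.

We keep the algebraic cancellation found in \cite{BFM}, but we do not
estimate any norm of $z$. We integrate the equation of a single mode,
with an integrating factor, and get a sequence of numbers with $F_0=0$
and
\[
F_n\geq2F_{n-1}+c\,z_n^2(t),\qquad c>0.
\]
Here $F_n$ is essentially the time integral of the boundary term of
\cite{BFM}, times $2^n$. Finite energy does not allow it to grow like
$2^n$, and this ends the proof. The sums $\psi_n$, their evolution
equation and the Gronwall estimate with a source are not needed. Nor are
the energy lemmas used in \cite{BFM} to verify the class $\mathcal K$
condition.

The original proof is already brief, and the gain is largest for faster
growing coefficients. There the recursion improves to a quadratic one,
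which gives the following stronger statement.

\begin{theorem}\label{th:fast}
Suppose that
\begin{equation}\label{eq:growth}
\liminf_{n\to\infty}2^{-n}\log(1+k_n)=0.
\end{equation}
Then two solutions of class $\mathcal K$ with the same initial condition
in $H$ coincide, whether or not they are assumed to be Leray-Hopf.
\end{theorem}

\begin{corollary}\label{cor}
Assume \eqref{eq:growth}, and let $x\in H$ have only finitely many
negative components. Then exactly one global solution starts from $x$,
and it is Leray-Hopf.
\end{corollary}

For $k_n\leq C2^n$ the corollary is due to \cite{BFM}. For
$k_n=2^{\beta n}$ with any $\beta>1$, and $x_n\geq0$, it is the
uniqueness theorem of Barbato and Morandin \cite{BM}. Their proof bounds
$\int X_n^3\,dt$ through a level set estimate, obtained by transfinite
induction. Filonov \cite{Fil} adapted it to the viscous model, using a
covering lemma. No such estimate is required here. To our knowledge,
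Theorem~\ref{th:fast} is new in the stated generality.

Two further ideas have precedents. A recursion between time integrals,
based on the energy flux bound and H\"older's inequality, is used in
\cite{ABCFP} to estimate a single solution, and leads there to uniqueness
for $1\leq\beta<3$. The alternative that a flux either vanishes or grows
too fast is familiar from uniqueness arguments of Saint-Venant type in
unbounded domains.

\section{Elementary facts}

The facts in this section are standard (see \cite{BFM,BFM2}) and hold for
all $k_n\geq0$. We include their proofs. By \eqref{eq:model}, the partial
energies $E_n=\sum_{j\leq n}X_j^2$ satisfy
\begin{equation}\label{eq:energy}
E_n'=-2k_nX_n^2X_{n+1}.
\end{equation}

\begin{lemma}\label{lem:sign}
If $x\in H$ has only finitely many negative components, every solution
starting from $x$ is of class $\mathcal K$ and is Leray-Hopf.
\end{lemma}

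\begin{proof}
Choose $m\geq1$ with $x_n\geq0$ for $n>m$. By \eqref{eq:model}, the
function $X_n(t)\exp\int_0^tk_nX_{n+1}\,ds$ is non-decreasing, so
$X_n\geq0$ for $n>m$. Thus $|a_X|$ is bounded by the continuous function
$\max_{n\leq m}k_n|X_{n+1}|$, and $X$ is of class $\mathcal K$. By
\eqref{eq:energy}, $E_n$ is non-increasing in time for $n\geq m$, and so
is its limit $\|X\|^2$.
\end{proof}

The next lemma is needed only for the corollary.

\begin{lemma}\label{lem:existence}
At least one global solution starts from each $x\in H$.
\end{lemma}

\begin{proof}
Solve the first $N$ equations with $X_{N+1}\equiv0$. By
\eqref{eq:energy}, $E_N$ is constant. Hence this solution is global, with
$|X_n|\leq\|x\|$ and $|X_n'|\leq(k_{n-1}+k_n)\|x\|^2$ for $n\leq N$. By
the Ascoli-Arzel\`a theorem and a diagonal argument, along some sequence
$N\to\infty$ every component converges locally uniformly. The limit
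satisfies the integral form of \eqref{eq:model}, and it takes values in
$H$ by Fatou's lemma.
\end{proof}

\section{Uniqueness}

The last assertion of Theorem~\ref{th:main} is contained in
Lemma~\ref{lem:sign}. The proof of uniqueness uses nothing from the
previous section.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $u,v$ be the two solutions, let $z=u-v$, and fix $t\in(0,T)$. Set
$a=\max(0,a_u,a_v)$ and $\rho(s)=\exp(-2\int_0^sa)$, so that $\rho$ is
absolutely continuous on $[0,t]$ and $0<\rho\leq1$. Define the flux
\[
f_n:=k_n(v_n^2-u_n^2)z_{n+1},\qquad F_n:=\int_0^t\rho f_n\,ds .
\]
Subtract the equations for $u_n$ and $v_n$, multiply by $2z_n$, and use
$2(u_nu_{n+1}-v_nv_{n+1})=(u_n+v_n)z_{n+1}+(u_{n+1}+v_{n+1})z_n$. This
gives, almost everywhere,
\begin{equation}\label{eq:mode}
(\rho z_n^2)'=\rho\,(f_n-2f_{n-1}-h_n),\qquad
h_n:=(2a+k_nu_{n+1}+k_nv_{n+1})z_n^2 .
\end{equation}
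Since $h_n\geq0$ and $z_n(0)=0$, integration yields
\begin{equation}\label{eq:double}
F_n\geq2F_{n-1}+\rho(t)z_n^2(t),\qquad F_0=0 .
\end{equation}
So the sequence $2^{-n}F_n$ is non-negative and non-decreasing. On the
other hand, $\|u\|,\|v\|\leq\|x\|$ gives
$2^{-n}|f_n|\leq2C\|x\|(u_n^2+v_n^2)$, so its partial sums are at most
$4Ct\|x\|^3$. Therefore every $F_n$ is zero, and $z(t)=0$ by
\eqref{eq:double}.
\end{proof}

The term $h_n$ was discarded above. Keeping it removes the need for the
bound $k_n\leq C2^n$.

\begin{proof}[Proof of Theorem~\ref{th:fast}]
We keep the same notation. Formulas \eqref{eq:mode} and
\eqref{eq:double} used only the class $\mathcal K$ assumption, so they
still hold, and $F_n\geq0$. Put
\[
p_n:=a+k_nu_{n+1}\geq0,\qquad q_n:=a+k_nv_{n+1}\geq0,\qquad M:=\|x\|^2 .
\]
By \eqref{eq:energy} and $a\geq0$, the partial energies of $u$ satisfy
$(\rho E_n)'\leq-2\rho p_nu_n^2$, and likewise for $v$ with $q_n$.
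Integrating, we find
\begin{equation}\label{eq:bounds}
u_n^2,\,v_n^2\leq\frac{M}{\rho(t)}\quad\text{on }[0,t],\qquad
\int_0^t\rho\,(p_nu_n^2+q_nv_n^2)\,ds\leq M .
\end{equation}
In particular we may assume $M>0$, and $F_n\leq Kk_n$ with $K$
independent of $n$.

Let $D_n=\int_0^t\rho h_n\,ds$. Since $f_n=(p_n-q_n)(v_n^2-u_n^2)$ and
$h_n=(p_n+q_n)z_n^2$, we have $f_n-h_n=2z_n(q_nv_n-p_nu_n)$. Hence
\eqref{eq:mode}, the Cauchy-Schwarz inequality and \eqref{eq:bounds} give
\[
2F_{n-1}\leq F_n-D_n
=2\int_0^t\rho\,z_n(q_nv_n-p_nu_n)\,ds\leq2\sqrt{MD_n}.
\]
Thus $F_n\geq2F_{n-1}+D_n$ and $D_n\geq F_{n-1}^2/M$. Together these say
\[
1+\frac{F_n}{M}\geq\Bigl(1+\frac{F_{n-1}}{M}\Bigr)^2 .
\]
So the sequence $2^{-n}\log(1+F_n/M)$ is non-negative and non-decreasing.
Its lower limit is zero, by $F_n\leq Kk_n$ and \eqref{eq:growth}. Again
every $F_n$ is zero, and $z(t)=0$ by \eqref{eq:double}.
\end{proof}

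\begin{proof}[Proof of Corollary~\ref{cor}]
Lemma~\ref{lem:existence} provides a global solution. By
Lemma~\ref{lem:sign}, all solutions starting from $x$ are Leray-Hopf and
of class $\mathcal K$. They coincide by Theorem~\ref{th:fast}, or already
by Theorem~\ref{th:main} when $k_n\leq C2^n$.
\end{proof}

\end{document}
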